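# Credit in the Presence of Negation: A Trichotomy for Approximating Shapley Values of Database Facts

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the complexity of approximating, to a relative error, the Shapley value of a fact for a query with negation. The classification covers every self-join-free union of conjunctive queries with safe negation, under any choice of exogenous relations. It depends on three features of the query: whether positive and negated atoms compete, whether there is a non-hierarchical path, and whether there is a triad.

There are three outcomes. The value has a fully polynomial randomized approximation scheme (FPRAS), or its complexity lies between #BIS and two-terminal unreliability, or it is NP-hard to approximate within $2^{n^{1-\delta}}$ for every $\delta>0$, where $n$ is the number of endogenous facts. This answers two questions of Reshef, Kimelfeld and Livshits. An FPRAS can exist when exact computation is #P-hard and nonzero values can be exponentially small. Approximation can also be NP-hard when it is easy to decide whether the value is zero.

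## 1 Introduction

The Shapley value is a standard way to divide credit for a query answer among the facts of a database. Facts arrive in random order, and each is credited with the expected change it causes in the answer. Computing this value is often #P-hard. For unions of conjunctive queries, however, a nonzero value is at least inverse polynomial. Because of this *gap property*, sampling random orders gives an FPRAS (Livshits et al., 2021).

Negation removes this guarantee. Reshef, Kimelfeld and Livshits (2020) showed that one negated atom can make values exponentially small. They classified exact computation for self-join-free conjunctive queries. For approximation, they exhibited queries with repeated relations for which it is NP-hard to decide whether a value is zero. That obstacle never arises without self-joins. They asked whether an FPRAS can exist without the gap property, and whether approximation can be hard when the zero test is easy.

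What makes negation difficult? A fact matters only if the query has no other support when it arrives. Positive facts create support over time, so they favor early arrival. Negated facts destroy support, so they favor late arrival. When both pressures are present, the decisive arrival can be confined to the middle of the order, where roughly half the facts are present. The Shapley value then measures a rare event: that the query is false on a random subdatabase.

We develop this observation into four results.

**Contribution 1: A classification.** Theorem 1 places every self-join-free query in one of three classes by a test on its syntax. In particular, unless counting independent sets in bipartite graphs (#BIS) has an FPRAS, the theorem identifies exactly the queries that have one.

**Contribution 2: Approximation without a gap.** We split the Shapley value into a constant number of nonnegative terms. In the first class, each term either has a gap or factors into probabilities that can be estimated separately. In the second class, we reduce the remaining terms to network unreliability by assigning each decisive event to one canonical path.

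**Contribution 3: Nearly maximal inapproximability.** In the third class a factor of $2^n$ is achievable, while a factor of $2^{n^{1-\delta}}$ is NP-hard. The triangle query has an FPRAS, and negating any one of its atoms moves it into this class.

**Contribution 4: Related measures.** The same proofs classify the Banzhaf value and the probability that a query is false. These two classifications are nontrivial even without negation.

**Roadmap.** Section 2 discusses earlier work. Section 3 gives the model and the classification. Section 4 develops the algorithms and Section 5 the lower bounds. Section 6 concludes, and Appendix A contains the proofs.

## 2 Related literature

Our results connect work on attribution, probabilistic databases, resilience and approximate counting.

**Shapley Values of Facts.** Livshits et al. (2021) applied the value of Shapley (1953) to query answers. Its relation to counting was developed by Deutch et al. (2022), Kara et al. (2024) and Bienvenu et al. (2024). Standke and Kimelfeld (2025) classify exact computation for aggregate queries. For the Banzhaf value, Abramovich et al. (2024) relate the ranking of facts to #BIS.

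**Queries with Negation.** The nearest work is Reshef et al. (2020). We use their model and their notion of a non-hierarchical path. Our Proposition 6 extends their counterexample to the gap property into an approximation-preserving reduction. Bienvenu et al. (2026) take a different route and study other responsibility measures for queries with negation.

**Probabilistic Databases.** Exact query probabilities are classified by Dalvi and Suciu (2007) for self-join-free conjunctive queries and by Fink and Olteanu (2016) in the presence of negation. Propositions 3 and 7 are versions of arguments from this literature and from Reshef et al. (2020). We prove them in the form we need.

**Resilience.** Freire et al. (2015) introduced triads to classify the problem of falsifying a query with few deletions. Makhija and Gatterbauer (2023) treat bag semantics. The network in Proposition 4 follows the flow constructions of Meliou et al. (2010) and Freire et al. (2015), and Proposition 8 adapts the latter's simulation of triangles. Those papers optimize over falsifying subdatabases, whereas we count them.

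**Approximate Counting.** We use the reductions of Dyer et al. (2004) and the estimator of Karp, Luby and Madras (1989). Amplifying an optimum into a count, as in Proposition 9, goes back to Jerrum, Valiant and Vazirani (1986). Feng and Guo (2024) show that two-terminal unreliability in acyclic networks is #BIS-hard.

## 3 Queries, Facts and Witnesses

### 3.1 The attribution problem

A *query* is a disjunction $q=q_1\vee\dots\vee q_m$. Each disjunct is an existentially closed, nonempty conjunction of positive and negated relational atoms. Atoms may contain constants and repeated variables, and different disjuncts use different variables. We make two assumptions:

- Negation is *safe*: every variable occurs in a positive atom.
- The query is *self-join-free*: no relation symbol occurs twice in $q$.

A set $X$ of relations, possibly empty, is declared exogenous. Atoms over the other relations are *live*. Both $q$ and $X$ are fixed, and $k$ denotes the number of atoms.

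A database consists of exogenous facts $D_{\mathrm x}$ and $n$ endogenous facts $D_{\mathrm n}$. Relations in $X$ have no endogenous facts. The Shapley value of $f\in D_{\mathrm n}$ is

$$
\mathrm{Sh}(f)=\sum_{E\subseteq D_{\mathrm n}\setminus\{f\}}\omega(E)\,\bigl[q(D_{\mathrm x}\cup E\cup\{f\})-q(D_{\mathrm x}\cup E)\bigr],
$$

where

$$
\omega(E)=\frac{|E|!\,(n-1-|E|)!}{n!}=\int_0^1t^{|E|}(1-t)^{n-1-|E|}\,dt. \tag{1}
$$

The weight $\omega(E)$ is the probability that the *coalition* $E$ is the set of facts preceding $f$ in a uniformly random order. The integral form is due to Owen (1972).

We call $f$ *pivotal* for $E$ if the bracket is nonzero. Since a relation occurs at most once, every nonzero bracket has the sign of the atom of $f$. We therefore let $\mathrm{Shapley}(q,X)$ be the problem of computing $|\mathrm{Sh}(f)|$ from the database and $f$.

An FPRAS achieves relative error $\varepsilon$ with probability at least $3/4$, in time polynomial in the input size and $1/\varepsilon$. We write $\le_{\mathrm{AP}}$ for approximation-preserving reducibility (Dyer et al., 2004). Two reference problems appear:

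- **#BIS.** Count the independent sets of a bipartite graph.
- **Unrel.** The input is a directed acyclic graph with a source and a sink. Every other vertex is open independently with a given rational probability. Compute the probability that there is no open path from source to sink.

### 3.2 Representing a database by tables

The *variable graph* joins two variables when they occur in a common atom, whether or not that atom is live or positive. A *component* is a maximal set of atoms connected through shared variables. An atom without variables forms its own component.

Let $\Delta$ be a nonempty finite set containing the constants of the database. An *entry* of an atom $\alpha$ is an assignment $\mathrm{var}(\alpha)\to\Delta$. It names one fact, and we give it a status:

| The fact is | Positive atom | Negated atom |
|---|---|---|
| exogenous | true | false |
| not in the database | false | true |
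| endogenous | free | free |

Each free entry is a Boolean variable, which we call a *literal*. A positive literal is true when its fact is in the coalition. A negative literal is true when its fact is not. Distinct literals correspond to distinct facts.

Conversely, take any *table* of statuses in which only live atoms have free entries. Reading the rules backwards produces a database of polynomial size. By safety, every satisfying valuation in that database takes values in $\Delta$. We may thus specify databases by tables.

A *witness* of a component $C$ is a valuation of its variables that uses no false entry. The witness is *true* if all its literals are true. Let $\Phi_C$ be the formula stating that some witness is true. There are polynomially many witnesses, and $\Phi_C$ is monotone in its literals. The query evaluates to

$$
\Phi=\bigvee_{j=1}^m\ \bigwedge_{C\text{ a component of }q_j}\Phi_C ,
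$$

and different components use disjoint sets of literals.

### 3.3 The classification

Paths below are in the variable graph and may consist of a single vertex.

- A **non-hierarchical path** for live atoms $\alpha,\beta$ runs from $\mathrm{var}(\alpha)\setminus\mathrm{var}(\beta)$ to $\mathrm{var}(\beta)\setminus\mathrm{var}(\alpha)$ and avoids $\mathrm{var}(\alpha)\cap\mathrm{var}(\beta)$.
- A **triad** is a set of three live atoms such that, for any two of them, some path joins a variable of one to a variable of the other and avoids all variables of the third.
- A **selection** consists of one component from each disjunct. It is **mixed** if, among its live atoms that have variables, one is positive and another is negated.

For a conjunctive query, a selection is just a component. A selection *has* a path or a triad if one of its components does.

Every triad $\alpha_1,\alpha_2,\alpha_3$ yields a non-hierarchical path for $\alpha_1,\alpha_2$. Go from $\alpha_1$ to $\alpha_3$ avoiding $\alpha_2$, and continue to $\alpha_2$ avoiding $\alpha_1$. The following cases are therefore exclusive and exhaustive.

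**Theorem 1 (Trichotomy).** *Fix a query $q$ and a set $X$ of exogenous relations.*

1. *If no mixed selection has a non-hierarchical path, then $\mathrm{Shapley}(q,X)$ has an FPRAS.*
2. *If some mixed selection has a non-hierarchical path but none has a triad, then*
$$\#\mathrm{BIS}\le_{\mathrm{AP}}\mathrm{Shapley}(q,X)\le_{\mathrm{AP}}\mathrm{Unrel}.$$
3. *If some mixed selection has a triad, then for every fixed $0<\delta<1$ it is NP-hard to approximate $\mathrm{Shapley}(q,X)$ within a factor of $2^{n^{1-\delta}}$. No randomized polynomial-time algorithm achieves this factor unless $\mathrm{NP}=\mathrm{RP}$.*

Table 1 gives examples, where

$$q_\triangle=R(x,y)\wedge S(y,z)\wedge T(z,x),\qquad q_-=U(w)\wedge\neg V(w).$$

**Table 1: Examples with no exogenous relations.**

| Query | Gap property | Relative approximation |
|---|---|---|
| $q_\triangle$ | yes | FPRAS (previously known) |
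| $q_\triangle\wedge q_-$ | no | FPRAS |
| $R(x)\wedge S(x,y)\wedge\neg T(y)$ | no | equivalent to #BIS |
| $R(x,y)\wedge S(y,z)\wedge\neg T(z,x)$ | no | NP-hard within $2^{n^{1-\delta}}$ |
| $q_\triangle\vee q_-$ | no | NP-hard within $2^{n^{1-\delta}}$ |

The second query is not hierarchical, so exact computation is #P-hard by the dichotomy of Reshef et al. (2020). It answers their first question. The last two rows answer the second.

*Remark 1.* The zero test is easy for all our queries, as Reshef et al. observed. Expand $\Phi$ into its polynomially many conjunctive terms. By monotonicity, $f$ is pivotal for some coalition exactly when some term contains its literal and $\Phi$ is false if only the other literals of that term are true. A nonzero $|\mathrm{Sh}(f)|$ lies in $[4^{-n},1]$, so the estimate $2^{-n}$ is within a factor of $2^n$. The exponent in case 3 is thus essentially optimal.

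## 4 Approximation Methods

How can a very small probability be estimated? Subtraction destroys relative accuracy, so we write it as a sum of nonnegative terms. When an event has several explanations, we either assign it to the first of them in a fixed order or split it equally among them.

### 4.1 Splitting the value across selections

A fact that names no literal has value zero. Otherwise, say the literal of $f$ belongs to the component $C_1$ of $q_1$. Then $f$ is pivotal when three things hold: flipping its literal changes $\Phi_{C_1}$, the other components of $q_1$ are true, and every other disjunct has a false component.

Order the components of each disjunct, and assign each false disjunct to its first false component. For a selection $\mathcal S$ containing $C_1$, let $\mathcal T(\mathcal S)$ consist of the other components of $q_1$ and the components that precede the selected ones in the other disjuncts. Let $\mathcal E_{\mathcal S}$ be the set of coalitions for which

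- $f$ is pivotal for $\Phi_{C_1}$,
- $\Phi_C$ is false for every $C\in\mathcal S\setminus\{C_1\}$, and
- $\Phi_C$ is true for every $C\in\mathcal T(\mathcal S)$.

These sets partition the pivotal coalitions.

Suppose each fact other than $f$ is present independently with probability $t$. Let $I(t)$ be the probability that $f$ is pivotal for $\Phi_{C_1}$. For $C\ne C_1$, let $P_C(t)$ and $Q_C(t)$ be the probabilities that $\Phi_C$ is true and false. By (1) and independence,

$$
|\mathrm{Sh}(f)|=\sum_{\mathcal S\ni C_1}s_{\mathcal S},\qquad
s_{\mathcal S}=\sum_{E\in\mathcal E_{\mathcal S}}\omega(E)=\int_0^1g_{\mathcal S}(t)\,dt, \tag{2}
$$

where

$$
g_{\mathcal S}(t)=I(t)\prod_{C\in\mathcal S\setminus\{C_1\}}Q_C(t)\prod_{C\in\mathcal T(\mathcal S)}P_C(t). \tag{3}
$$

If $\mathcal S$ is not mixed, its components all push the arrival of $f$ toward the same end of the order. Coalitions near either end have large weight.

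**Proposition 1 (Unmixed selections have a gap).** *If $\mathcal S$ is not mixed, then $s_{\mathcal S}=0$ or $s_{\mathcal S}\ge n^{-k-1}$. Hence $s_{\mathcal S}$ has an FPRAS.*

For the other selections we estimate the integrand.

**Proposition 2 (A polynomial grid suffices).** *Let $t_i=(2i-1)/(2J)$ for $i=1,\dots,J$. The average of the values $g_{\mathcal S}(t_i)$ approximates $s_{\mathcal S}$ with relative error at most $2n/J$.*

### 4.2 Estimating the factors

The factors $P_C$ are always easy to approximate. Karp, Luby and Madras (1989) give an FPRAS for the probability that a formula in disjunctive normal form is true, when its variables are independent with given rational probabilities. One form of their estimator chooses a witness in proportion to its probability, conditions on it, and splits the sampled outcome equally among all true witnesses.

The factors $Q_C$ and $I$ require structure.

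**Proposition 3 (No path gives exact probabilities).** *If $C$ has no non-hierarchical path, then the probability of $\Phi_C$ is computable exactly in polynomial time for any independent rational literal probabilities. So is the probability that a given literal is pivotal.*

### 4.3 Connection to network unreliability

Without a triad, the live atoms can be arranged in layers so that witnesses correspond to paths. Then $Q_C$ is an unreliability. The factor $I$ is a difference of two unreliabilities, which does not directly give a relative approximation. We instead assign the pivotal event to the first path through $f$. Under a suitable order, the absence of an earlier path is itself a disconnection event.

**Proposition 4 (No triad gives a network).** *If $C$ has no triad, then for any independent rational literal probabilities, the following are AP-reducible to Unrel: the probability that $\Phi_C$ is false, and the probability that a given literal is pivotal.*

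For the simplest query in case 2, the networks have three layers, and the lower bound of Theorem 1 is exact.

**Proposition 5 (The basic query is no harder than #BIS).** *For $q=R(x)\wedge S(x,y)\wedge\neg T(y)$, we have $\mathrm{Shapley}(q,\emptyset)\le_{\mathrm{AP}}\#\mathrm{BIS}$.*

## 5 Hardness of Approximation

### 5.1 Anchoring the arrival order

An *anchor* is a fact whose literal makes the query true on its own. Suppose there are $L$ positive and $L$ negative anchors besides $f$. Then $f$ can be pivotal only after all the negative anchors have arrived and before any positive one has. For large $L$, all pivotal coalitions have nearly the same weight, and the Shapley value becomes a count.

**Proposition 6 (Mixed selections count falsifying assignments).** *Let $C$ be a component with variables in a mixed selection. Suppose we are given a table for $C$ with $M$ literals, for which $\Phi_C$ has $N$ falsifying assignments, and an integer $L\ge1$. In time polynomial in $L$ and the table size, one can construct a database with $n=M+2L+1$ and a fact $f$ such that*

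$$
e^{-M^2/L}\,N\ \le\ \frac{\mathrm{Sh}(f)}{b}\ \le\ N,\qquad b=\frac{L!\,(L+M)!}{n!}.
$$

*Remark 2.* A table with only false entries has $M=0$ and $N=1$, and gives $0<\mathrm{Sh}(f)\le4^{-L}$. Together with Proposition 1, this shows that the gap property holds exactly when no selection is mixed.

### 5.2 What a component can count

A non-hierarchical path can impose arbitrary pairwise conflicts between the literals of two atoms.

**Proposition 7 (A path encodes a bipartite graph).** *Suppose $C$ has a non-hierarchical path. Given a bipartite graph without isolated vertices, one can construct in polynomial time a table for $C$ whose literals are the vertices and whose falsifying assignments are the independent sets.*

A triad can impose conflicts among three atoms. A *triangle instance* is a tripartite graph in which each edge is designated *fixed* or *free*. A set of free edges is *admissible* if, together with the fixed edges, it contains no triangle.

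**Proposition 8 (A triad encodes triangles).** *Suppose $C$ has a triad. Given a triangle instance, one can construct in polynomial time a table for $C$ whose literals are the free edges and whose falsifying assignments are the admissible sets.*

All admissible sets count equally, so we cannot use weights to favor the large ones. We clone vertices instead. Write $\iota(G)$ for the independence number of $G$.

**Proposition 9 (Admissible sets reveal the independence number).** *Let $G$ be a graph, $h=|V(G)|+8|E(G)|$ and $r=\iota(G)+4|E(G)|$. For any integer $K\ge1$, one can construct in time polynomial in $h$ and $K$ a triangle instance with $K^2h$ free edges whose number $N$ of admissible sets satisfies*

$$
K^2r\le\log_2N\le K^2r+2Kh.
$$

### 5.3 Other measures

The Banzhaf value replaces $\omega(E)$ by $2^{-(n-1)}$. It weights all coalitions equally, so no opposing anchors are needed and signs play no role. The same holds for the *failure probability*: the probability that $q$ is false when the endogenous facts are present independently with given rational probabilities.

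**Proposition 10 (The trichotomy without signs).** *For both the absolute Banzhaf value and the failure probability:*

1. *if $q$ has no non-hierarchical path, exact computation takes polynomial time;*
2. *if $q$ has such a path but no triad, the problem lies between #BIS and Unrel under AP-reductions;*
3. *if $q$ has a triad, approximation within $2^{n^{1-\delta}}$ is NP-hard for every fixed $0<\delta<1$.*

### 5.4 Limitations

In case 2 we give two bounds and do not prove that they coincide for every query. They do for the query in Proposition 5. The separation of cases 1 and 2 is conditional on #BIS having no FPRAS, whereas the separation of cases 1 and 3 needs only $\mathrm{NP}\ne\mathrm{RP}$.

The query is fixed throughout, and the exponents in our running times depend on it. We also do not treat self-joins. With them, one fact can name several literals, and the tables of different atoms can no longer be chosen independently.

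## 6 Conclusion

Three features of a self-join-free query govern the approximation of its Shapley values. Mixed selections determine whether the values can be exponentially small. A non-hierarchical path in a mixed selection makes approximation at least as hard as #BIS. A triad in a mixed selection makes it NP-hard, almost up to the trivial factor.

These features belong to the query as a whole. The queries $q_\triangle$ and $q_-$ each have an FPRAS, and so does their conjunction, while their disjunction is inapproximable. A system that promises relative error can apply the test of Theorem 1 before it reads any data.

## Appendix A: Proofs

### Proposition 1

Suppose $s_{\mathcal S}>0$ and take $E\in\mathcal E_{\mathcal S}$. Choose a witness of $C_1$ that is true under $E$ when the literal of $f$ is set to true. For each $C\in\mathcal T(\mathcal S)$, choose a witness that is true under $E$. Call a fact *protected* if its literal occurs in a chosen witness or belongs to an atom without variables. Each atom has at most one protected fact, so there are at most $k$.

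Suppose all live atoms with variables in $\mathcal S$ are positive. Remove every unprotected fact from $E$ to obtain $E'$. The chosen witnesses are unaffected, and no literal in a component of $\mathcal S$ changes from false to true. By monotonicity, the components in $\mathcal S\setminus\{C_1\}$ remain false, as does $\Phi_{C_1}$ when the literal of $f$ is false. Hence $E'\in\mathcal E_{\mathcal S}$ and $|E'|\le k$.

Otherwise all those atoms are negated. Add every unprotected fact other than $f$ to $E$. The same reasoning gives $E'\in\mathcal E_{\mathcal S}$ with $n-1-|E'|\le k$.

In both cases,

$$s_{\mathcal S}\ge\omega(E')=\frac1{n\binom{n-1}{|E'|}}\ge n^{-k-1}.$$

Sample $O(n^{k+1}\varepsilon^{-2})$ random orders, and return the fraction in which the predecessors of $f$ form a coalition in $\mathcal E_{\mathcal S}$. Membership is testable in polynomial time. Chebyshev's inequality gives relative error $\varepsilon$ with probability at least $3/4$. If $s_{\mathcal S}=0$, the output is always zero. ∎

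### Proposition 2

Since $g_{\mathcal S}(t)$ is the probability of a set of coalitions, it is a nonnegative combination of the functions

$$\beta_j(t)=\binom{n-1}{j}t^j(1-t)^{n-1-j}.$$

Each $\beta_j$ has integral $1/n$. It is unimodal with values in $[0,1]$, so its total variation is at most $2$. Its midpoint average therefore differs from its integral by at most $2/J$, a relative error of at most $2n/J$. Nonnegative combinations preserve this bound. ∎

### Proposition 3

We prove the claim for any set of atoms without a non-hierarchical path, by induction on the number of variables. Different components are independent, so consider one component. If it has no live atom, its formula is a constant that we evaluate directly. If it is a single atom without variables, the answer is immediate.

Otherwise, let $A(z)$ be the set of live atoms containing the variable $z$. Choose $x$ with $A(x)$ maximal under inclusion. We claim that $x$ occurs in every live atom.

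Suppose a live atom $\beta$ omits $x$. Take a shortest path from $x$ to $\mathrm{var}(\beta)$, ending at $y$. Since $\beta\in A(y)\setminus A(x)$, maximality gives some $\alpha\in A(x)\setminus A(y)$. The path meets $\mathrm{var}(\beta)$ only at $y$, which is not in $\alpha$. It is therefore a non-hierarchical path for $\alpha,\beta$, a contradiction.

It follows that the formulas $\Phi_{C,x=c}$, for $c\in\Delta$, use disjoint sets of literals. Hence

$$\Pr[\Phi_C]=1-\prod_{c\in\Delta}\bigl(1-\Pr[\Phi_{C,x=c}]\bigr).$$

A non-hierarchical path after deleting $x$ would also be one before, so induction applies. The recursion has constant depth and polynomial branching, and all numbers have polynomial length.

The probability that a literal is pivotal is the difference of the two exact probabilities obtained by fixing it to true and to false. ∎

### Proposition 4

If $C$ has no live atom, then $\Phi_C$ is constant. Assume it has $d\ge1$ live atoms.

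*Step 1: ordering the atoms.* We use the following theorem of Tucker (1972). Let $\mathcal F$ be a family of subsets of a finite set. Call three elements *asteroidal* if any two of them are joined by a chain of members of $\mathcal F$, with consecutive members intersecting and no member containing the third element. If there is no asteroidal triple, then the ground set has an order in which every member of $\mathcal F$ is an interval.

Take the live atoms as the ground set. For each connected set $Z$ of variables, put into $\mathcal F$ the set of live atoms that meet $Z$. If two connected sets meet a common atom, their union is connected, because the variables of an atom form a clique. An asteroidal triple would therefore be a triad. So there is an order $\alpha_1,\dots,\alpha_d$ in which

$$\text{the live atoms meeting any connected set of variables form an interval.} \tag{4}$$

*Step 2: the network.* Layer $i$ consists of the entries of $\alpha_i$ used by some witness. Join an entry in layer $i$ to an entry in layer $i+1$ if some witness uses both. Join a source $\sigma$ to all of layer $1$, and all of layer $d$ to a sink $\tau$. A vertex is open if its entry has status true or is a true literal. Call this network $H$.

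Every witness traces a $\sigma$–$\tau$ path. Conversely, consider a path with entries $a_1,\dots,a_d$. We show by induction on $i$ that some witness uses $a_1,\dots,a_i$. The case $i=1$ holds by definition.

Let the witness $\mu$ use $a_1,\dots,a_i$, and let the witness $\mu'$ use $a_i$ and $a_{i+1}$. Delete $\mathrm{var}(\alpha_i)$ from the variable graph, and let $W$ be the union of the remaining connected pieces that meet $\alpha_{i+1}$. By (4), $W$ meets none of $\alpha_1,\dots,\alpha_i$. Define $\mu''$ to equal $\mu'$ on $W$ and $\mu$ elsewhere.

The variables of any atom either avoid $W$ or lie in $W\cup\mathrm{var}(\alpha_i)$. Since $\mu$ and $\mu'$ agree on $\mathrm{var}(\alpha_i)$, the valuation $\mu''$ agrees on each atom with $\mu$ or with $\mu'$. It is therefore a witness, and it uses $a_1,\dots,a_{i+1}$.

Only live atoms have literals, so $\Phi_C$ is true exactly when $H$ has an open $\sigma$–$\tau$ path. This gives the first reduction.

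*Step 3: the pivotal probability.* If the given literal is not a vertex of $H$, it is never pivotal. Otherwise call its vertex $v$, and suppose it lies in layer $j$.

A vertex before layer $j$ is *fed* if an open path leads from $\sigma$ to it. A vertex after layer $j$ *drains* if an open path leads from it to $\tau$. In both definitions the vertex itself must be open, and we count $\sigma$ as fed and $\tau$ as draining. The literal is pivotal exactly when $v$ has a fed predecessor, $v$ has a draining successor, and no open $\sigma$–$\tau$ path avoids $v$.

Fix an order on each layer. Starting at $v$, repeatedly move to the first fed predecessor until reaching $\sigma$. Likewise, repeatedly move to the first draining successor until reaching $\tau$. This assigns one *canonical path* to every pivotal outcome.

For a path $\pi=(u_0=\sigma,\dots,u_j=v,\dots,u_{d+1}=\tau)$, define

$$
\begin{aligned}
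B^-&=\bigcup_{1\le i\le j}\{\text{predecessors of }u_i\text{ that come before }u_{i-1}\text{ in their layer}\},\\
B^+&=\bigcup_{j\le i\le d}\{\text{successors of }u_i\text{ that come before }u_{i+1}\text{ in their layer}\}.
\end{aligned}
$$

An outcome is pivotal with canonical path $\pi$ exactly when

1. every vertex of $\pi$ other than $v$ is open, and
2. no vertex of $B^-$ is fed, no vertex of $B^+$ drains, and no open $\sigma$–$\tau$ path avoids $v$.

Form $H_\pi$ from $H$ by making $v$ always closed and the other vertices of $\pi$ always open. Add arcs from $B^-$ to $\tau$ and from $\sigma$ to $B^+$. The network remains acyclic. No path uses both kinds of new arc, since $B^+$ lies after layer $j$ and $B^-$ lies before it. Given condition 1, condition 2 therefore says exactly that $H_\pi$ has no open $\sigma$–$\tau$ path.

Writing $p(u)$ for the probability that $u$ is open in $H$, we obtain

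$$
\Pr[v\text{ is pivotal}]=\sum_{\pi\ni v}\ \Bigl(\prod_{1\le i\le d,\ i\ne j}p(u_i)\Bigr)\,\mathrm{Unrel}(H_\pi).
$$

As $d$ is constant, this is a sum of polynomially many nonnegative terms. Approximating each term to relative error $\varepsilon$ approximates the sum to the same error. ∎

### Proposition 5

The query has one component, so $g_{\mathcal S}=I$. By Proposition 2 and the preceding proof, it suffices to approximate $\mathrm{Unrel}(H_\pi)$ at the grid points, using the layer order $R,S,T$. All probabilities are multiples of $1/(2J)$, and $J$ is polynomial in $n$ and $1/\varepsilon$.

Give each first-layer vertex a Boolean variable $\xi$, equal to $1$ when it is open. Give each third-layer vertex a variable $\eta$, equal to $1$ when it is closed. The probabilities of these states are unary factors. An outer vertex with an added arc must be closed, which is another unary factor.

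In $H$, each middle vertex has one predecessor and one successor. If it is open with probability $p$, summing over its state gives the factor $1-p\,\xi(1-\eta)$. If it has an added arc, this factor becomes unary. So $\mathrm{Unrel}(H_\pi)$ is a sum, over all values of the Boolean variables, of a product of these factors.

We replace the factors by implications. A binary factor with $p=0$ is trivial, and one with $p=1$ is the constraint $\xi\le\eta$. For $0<p<1$, add a variable $\zeta$ with $\xi\le\zeta$ and $\eta\le\zeta$. Give it weight $p$ at $0$ and $1-p$ at $1$. Summing over $\zeta$ gives $1$ if $\xi=\eta=0$, and $1-p$ otherwise. Multiplying by the unary factor $(1-p)^{-\eta}$ yields $1-p\,\xi(1-\eta)$.

Up to a known scale, each unary factor now has integer values $c_0,c_1\in[0,2J]$. If both are positive, replace the factor by a chain of $c_1-1$ new variables below its variable and a chain of $c_0-1$ above it. The chains have $c_i$ joint extensions when the variable equals $i$. If a value is zero, it is forbidden. We propagate these restrictions through the implications and remove the variables they determine, returning zero on a contradiction.

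What remains is to count the solutions of an acyclic system of implications. These correspond to the downsets of a partial order, and counting downsets is AP-equivalent to #BIS (Dyer et al., 2004). ∎

### Proposition 6

We first describe how to combine tables for a component with variables. Place them on disjoint domains, called *blocks*, and make every entry that is not contained in one block false. Every atom of the component has a variable, and the component is connected. Hence each witness lies in a single block, and the combined formula is the disjunction of the formulas of the blocks.

An *anchor block* for a live atom $\alpha$ with variables has a one-element domain. The entry of $\alpha$ is free, and the entries of the other atoms in its component are true. Its formula is a single literal.

Let $\alpha^+$ and $\alpha^-$ be a positive and a negated live atom with variables in the mixed selection. Use the given table as a block for $C$. Add $L+1$ anchor blocks for $\alpha^+$ and $L$ for $\alpha^-$, each in the component of that atom. All remaining entries of selected components are false. All entries of unselected components are true. The query is now the disjunction of the given formula and $2L+1$ anchor literals. Let $f$ be one of the positive anchors.

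The fact $f$ is pivotal for a coalition exactly when the coalition contains all $L$ negative anchors, contains no positive anchor, and falsifies the given formula. There are $N$ such coalitions, and each contributes with a positive sign. If such a coalition $E$ contains $i$ of the $M$ original facts, then

$$
\frac{\omega(E)}{b}=\frac{(L+i)!\,(L+M-i)!}{L!\,(L+M)!}=\prod_{j=1}^{i}\frac{L+j}{L+M-i+j}.
$$

Each factor lies between $L/(L+M)\ge e^{-M/L}$ and $1$, and there are at most $M$ factors. Summing over the $N$ coalitions proves the claim. ∎

### Proposition 7

Let $z_0,\dots,z_\ell$ be a shortest non-hierarchical path for the live atoms $\alpha,\beta$. Then $\ell\ge1$. By minimality, $z_0$ is the only path variable in $\alpha$, and $z_\ell$ is the only one in $\beta$.

Let the graph have sides $U$ and $V$. For an edge $uv$, let the valuation $\nu_{uv}$ send $z_0,\dots,z_{\ell-1}$ to $u$, send $z_\ell$ to $v$, and send all other variables to a constant $*$. The entries used by these valuations are free for $\alpha$ and $\beta$, and true for the other atoms. All other entries are false. The literals of $\alpha$ correspond to $U$ and those of $\beta$ to $V$.

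Any witness agrees on each atom with some $\nu_{uv}$. Consecutive path variables share an atom. So the witness gives $z_0,\dots,z_{\ell-1}$ a common value $u$ and gives $z_\ell$ a neighbor $v$ of $u$. It sends every other variable to $*$. Thus the witnesses are exactly the $\nu_{uv}$, and $\Phi_C$ is false exactly when the true literals form an independent set. ∎

### Proposition 8

Let the triad be $\alpha_1,\alpha_2,\alpha_3$. Let $\Gamma_i$ be a path that avoids $\mathrm{var}(\alpha_i)$ and joins the other two atoms. Let the triangle instance have parts $V_1,V_2,V_3$.

For $a\in V_1\times V_2\times V_3$, define a valuation whose values are partial tuples:

$$\nu_a(z)=\bigl(a_i:\ z\notin\mathrm{var}(\alpha_i)\bigr).$$

The restriction of $\nu_a$ to $\alpha_i$ does not depend on $a_i$. It determines $a_j$ for each $j\ne i$, since $\Gamma_j$ has an endpoint in $\alpha_i$. These restrictions therefore correspond bijectively to pairs of vertices from the two parts other than $V_i$.

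Make such an entry true, free or false according to whether its pair is a fixed edge, a free edge or a non-edge. For atoms outside the triad, make all restrictions of the $\nu_a$ true. All remaining entries are false.

Every triangle $a$ gives a witness $\nu_a$ whose literals are its free edges. Conversely, let $\nu$ be a witness. On each atom it agrees with some $\nu_a$. The value of every variable on $\Gamma_i$ has an $i$th coordinate, and consecutive variables share an atom, so this coordinate has one value $c_i$ along $\Gamma_i$. The entries that $\nu$ uses in the triad thus correspond to the three pairs from $(c_1,c_2,c_3)$. None is false, so they form a triangle.

Hence $\Phi_C$ is true exactly when the fixed edges and the true literals contain a triangle. ∎

### Proposition 9

*The base instance.* For each vertex $u$ of $G$, create *terminals* $a_u\in V_1$ and $b_u\in V_2$, joined by a free edge. For each edge $uv$, oriented arbitrarily, create a strip

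$$w_0=a_u,\ w_1=b_u,\ w_2,\dots,w_8,\ w_9=a_v,\ w_{10}=b_v,$$

where $w_2,\dots,w_8$ are new. Place $w_i$ in $V_{1+(i\bmod3)}$. The edges $w_iw_{i+1}$ are free and the edges $w_iw_{i+2}$ are fixed. The graph is tripartite and has $h$ free edges.

The terminals induce a matching, so every triangle contains a new vertex and lies in that vertex's strip. The triangles are therefore exactly the triples $w_i,w_{i+1},w_{i+2}$. Each has two free edges and one fixed edge.

Say that two free edges *conflict* if they lie in a common triangle. The conflict graph is $G$ with every edge subdivided eight times. Subdividing an edge twice increases the independence number by exactly one (Poljak, 1974). So the conflict graph has independence number $r$.

*Cloning.* Replace each vertex by $K$ clones, and each edge by all $K^2$ edges between the corresponding clones, with the same designation. There are now $K^2h$ free edges. Every triangle projects to a base triangle. Any set of free edges lying over a maximum conflict-free set is thus admissible, and $N\ge2^{K^2r}$.

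For the upper bound, take an admissible set $F$. The *type* of a clone of $w$ is the set of free base edges $e$ at $w$ such that the clone is incident to an edge of $F$ over $e$. The types of all clones are specified by $2Kh$ bits. Call a cloned edge over $e$ *eligible* if $e$ belongs to the types of both its endpoints. Every edge of $F$ is eligible.

No type contains two conflicting edges. Otherwise, the two corresponding edges of $F$ would form a triangle with a fixed edge. So if we choose one clone of every base vertex, the eligible edges among the chosen clones project to a conflict-free set, and there are at most $r$ of them.

Now choose the clones independently and uniformly. Each eligible edge has both endpoints chosen with probability $K^{-2}$. Taking expectations shows that there are at most $K^2r$ eligible edges. Each assignment of types thus arises from at most $2^{K^2r}$ admissible sets, and $N\le2^{K^2r+2Kh}$. ∎

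### Theorem 1

*Upper bounds.* The sum (2) has a constant number of nonnegative terms. For an unmixed selection, use Proposition 1. For a mixed selection, apply Proposition 2 with $J=O(n/\varepsilon)$, and estimate the constantly many factors of (3) at each grid point.

The factors $P_C$ have an FPRAS by Section 4.2. In case 1, the factors $I$ and $Q_C$ are computed exactly by Proposition 3. In case 2, they reduce to Unrel by Proposition 4.

Run each estimate with error a sufficiently small constant multiple of $\varepsilon$. There are polynomially many estimates, so taking medians of logarithmically many repetitions makes all of them accurate with probability at least $3/4$. Products of constantly many factors and nonnegative sums then have relative error at most $\varepsilon$.

*The lower bound in case 2.* Remove the isolated vertices of the given bipartite graph, each of which contributes a factor of two. Apply Proposition 7 to a component with a non-hierarchical path in a mixed selection. Then apply Proposition 6 with $L=1+\lceil4M^2/\varepsilon\rceil$. The ratio $\mathrm{Sh}(f)/b$ is within a factor of $e^{\varepsilon/4}$ of the number of independent sets. One oracle call with error $\varepsilon/4$ completes the reduction.

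*Case 3.* Given a nonempty graph $G$, apply Proposition 9 with $K=(16h)^{\lceil1/\delta\rceil}$. Apply Proposition 8 to a component with a triad in a mixed selection. The resulting table has $M=K^2h$ literals. Finally apply Proposition 6 with $L=16Mh$. For fixed $\delta$, the construction takes polynomial time.

We have $M^2/L=K^2/16$ and $2h/K\le1/8$. Since $\log_2e<2$,

$$
\left|\frac{\log_2(\mathrm{Sh}(f)/b)}{K^2}-r\right|\le\frac18 .
$$

Moreover, $n=M+2L+1\le34K^2h^2$ and $K^{2\delta}\ge256h^2$. Hence

$$n^{1-\delta}\le34h^2K^{2-2\delta}\le K^2/4 .$$

An estimate of $\mathrm{Sh}(f)$ within a factor of $2^{n^{1-\delta}}$ therefore determines $r$ to additive error $3/8$. Rounding recovers $r$, and with it $\iota(G)$, which is NP-hard to compute. A randomized algorithm would give $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$. ∎

### Proposition 10

The absolute Banzhaf value is $\sum_{\mathcal S\ni C_1}g_{\mathcal S}(1/2)$. Assigning every disjunct to its first false component likewise writes the failure probability as a sum of constantly many products of factors $P_C$ and $Q_C$, evaluated at the given probabilities. Without a non-hierarchical path, Proposition 3 computes all factors exactly. Without a triad, Section 4.2 and Proposition 4 reduce them to Unrel.

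For the lower bounds, let $C$ be a component with the path or triad, and take any selection containing it. Use the table of Proposition 7, or of Propositions 8 and 9, for $C$. Make the other selected components false and all unselected components true. When every endogenous fact has probability $1/2$, the failure probability is $N2^{-M}$. If we add one anchor block for a live atom of $C$, its fact has absolute Banzhaf value $N2^{-M}$.

With Proposition 7, this is a reduction from #BIS. With Propositions 8 and 9, choose $K$ as in the proof of Theorem 1. Then $n\le M+1$, so again $n^{1-\delta}\le K^2/4$, and the same rounding recovers $\iota(G)$. ∎
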